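\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{df}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Wd}{W^{\dagger}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\w}{\mathbf{w}_0}

\begin{document}

\title{Overconvergent Witt Vectors and Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Langer and Zink proved that a finite \'etale extension
$B=A[T]/(f)$ of finitely generated algebras in characteristic $p$
induces a finite \'etale extension of the rings of overconvergent Witt
vectors, with a basis of Teichm\"uller representatives. We deduce this
from the Lagrange interpolation formula. We also give short proofs of
their theorem on subalgebras and of their Hensel lemma, without
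assumptions of smoothness or perfectness.
\end{abstract}

\maketitle

\section*{Introduction}

The rings of overconvergent Witt vectors studied by Davis, Langer and
Zink in \cite{DLZ} are the degree zero part of their overconvergent de
Rham--Witt complex \cite{DLZ2}. The construction of that complex depends
on the behaviour of these rings in finite \'etale extensions. The purpose
of this note is to give a short proof of the relevant theorem.

Fix a field $K$ of characteristic $p>0$. A finite set of generators of a
$K$-algebra $A$ assigns to each $a\in A$ a degree, namely the least
degree of a polynomial in the generators which represents $a$. The ring
$\Wd(A)$ consists of the Witt vectors $(a_0,a_1,\ldots)\in W(A)$ for
which the sequence
\begin{displaymath}
   m-\eps p^{-m}\deg a_m, \qquad m\geq 0,
\end{displaymath}
is bounded below for some $\eps>0$.

The main theorem is the following (\cite[Corollary 2.46]{DLZ}; see
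Corollary \ref{main} below).

\smallskip

\emph{Suppose that $A$ is a finitely generated $K$-algebra, that
$f\in A[T]$ is monic of degree $n$, and that $B=A[T]/(f)=A[t]$ is \'etale
over $A$. Then $\Wd(B)$ is a finite \'etale $\Wd(A)$-algebra, and as a
module it is free on $1,[t],\ldots,[t]^{n-1}$.}

\smallskip

The proof in \cite{DLZ} starts from the theorem that truncated Witt
vectors preserve \'etale maps \cite{LZ}, which gives coordinates in
$W(A)$ for each element of $W(B)$. To bound them, it estimates the passage
to the bases $1,t^{p^m},\ldots,t^{(n-1)p^m}$ for all $m$, and then carries
two inequalities through an induction over the Witt components.
Mu\~noz-Bertrand \cite{MB} studies finite free relatively perfect
algebras, again by means of the $p^m$-th powers of a basis. For perfect
Banach algebras, Kedlaya and Liu \cite[\S 5.5]{KL} lift the extension
along a henselian pair and then identify the lift. Davis and Kedlaya
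\cite{DK} obtain a version in mixed characteristic from almost purity.

We write the coordinates down instead. Let $S$ be the splitting algebra of
$f$, let $t_1,\ldots,t_n\in S$ be the roots, and let $\sigma_j:B\to S$
send $t$ to $t_j$. The coordinates of $\eta\in\Wd(B)$ are the coefficients
of
\begin{displaymath}
   \sum_{j=1}^{n}\sigma_j(\eta)\prod_{i\neq j}
   \frac{X-[t_i]}{[t_j]-[t_i]}.
\end{displaymath}
They are overconvergent because the denominators are units in $\Wd(S)$,
and they come from $A$ because the expression is symmetric in the roots.
This needs neither the theorem on truncated Witt vectors, nor the bases
$t^{ip^m}$, nor an induction over the components. The formula also gives
the estimate of \cite[Proposition 2.42]{DLZ} (see the final Remark).

\smallskip

Two further results are announced in the introduction of \cite{DLZ}. The
first is the equality
\begin{displaymath}
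   W(A)\cap\Wd(B)=\Wd(A) \quad\text{for } A\subset B,
\end{displaymath}
proved there under a smoothness assumption by means of localizing elements
and the sheaf property of $\Wd$. It holds for every inclusion of finitely
generated $K$-algebras (Proposition \ref{intersect}), as an immediate
consequence of a theorem of Bahturin and Olshanskii on degrees in
subalgebras \cite[Theorem 3]{BO}. The second is Hensel's lemma for
$\Wd(A)\to A$, deduced there for perfect $K$ from the theory of Monsky and
Washnitzer. We obtain it for every $K$ from the usual fixed point
iteration (Proposition \ref{hensel}). It is not used for the main theorem.

\smallskip

The auxiliary statements are known. Propositions \ref{gauss} and
\ref{units} are from \cite{DLZ}, with essentially the same arguments.
Proposition \ref{subalg} is a form of the theorem of \cite{BO}. As there,
it is proved by Gr\"obner bases, and we use the standard replacement of a
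monomial order by a weight \cite[Chapter 1]{St}. Lemma \ref{split} is
classical, and we follow the induction of Ekedahl and Laksov
\cite[Theorem 3.1]{EL}. Passing to invariants is the familiar method of
Galois descent for rings \cite{CHR}. Our contribution is to apply these
tools directly to $\Wd$. We include all proofs, and assume only the
elementary rules for Witt vectors listed at the start of Section 2.

\section{Pseudovaluations}

All rings are commutative, with $1\neq 0$. We need only those
pseudovaluations which are called negative in \cite{DLZ}, and we drop the
adjective.

\begin{df}
A pseudovaluation on a ring $A$ is a map
$\nu:A\to\mathbb{R}_{\leq 0}\cup\{\infty\}$ which takes the value $\infty$
exactly at $0$ and satisfies
\begin{displaymath}
   \nu(1)=0,\qquad \nu(a\pm b)\geq\min\{\nu(a),\nu(b)\},\qquad
   \nu(ab)\geq\nu(a)+\nu(b).
\end{displaymath}
\end{df}

\textbf{Example:} Suppose that $u_1,\ldots,u_r$ generate the $K$-algebra
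$A$, and give the variables $X_1,\ldots,X_r$ weights $d_1,\ldots,d_r>0$.
Let $\deg a$ be the least weighted degree of a polynomial $h$ with
$h(u_1,\ldots,u_r)=a$, where $\deg 0=-\infty$. We call $\nu=-\deg$ a
\emph{degree pseudovaluation}. Up to linear equivalence these are the
admissible pseudovaluations of \cite{DLZ}.

Let $\phi:A\to B$ be a homomorphism of $K$-algebras with degree
pseudovaluations $\nu_A$ and $\nu_B$. Choose $c>0$ with
$\deg\phi(u_i)\leq cd_i$ for all $i$. Substitution of polynomials gives
\begin{equation}\label{funct}
   \nu_B(\phi(a))\geq c\,\nu_A(a),\qquad a\in A.
\end{equation}

\begin{prop}\label{subalg}
If $A\subset B$ are finitely generated $K$-algebras, then some degree
pseudovaluation on $B$ restricts to a degree pseudovaluation on $A$.
\end{prop}

\begin{proof}
Write $B=K[X_1,\ldots,X_s]/I$ in such a way that the images of
$X_1,\ldots,X_r$ generate $A$. Order the monomials lexicographically, with
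$X_1<\cdots<X_s$. By Hilbert's basis theorem there are finitely many
$g_l\in I$ whose leading monomials $M_l$ generate the same ideal as the
leading monomials of all non-zero elements of $I$. Give $X_i$ the weight
$N^i$, where the integer $N\geq 2$ exceeds all exponents in the $g_l$.
Comparing numbers written in base $N$, we see that $M_l$ has the largest
weight among the monomials of $g_l$.

Modulo $g_l$, a monomial divisible by $M_l$ can therefore be replaced by a
linear combination of monomials which are smaller both in the order and in
weight. Since the monomials are well ordered, repeated replacement turns
any polynomial into a reduced one, that is, one with no monomial divisible
by any $M_l$. The only reduced polynomial in $I$ is $0$. Thus all
representatives of an element $b\in B$ lead to the same reduced polynomial,
and this has the least weighted degree among them.

If $b\in A$, we may start from a representative in $K[X_1,\ldots,X_r]$. By
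the choice of the order the replacements stay in this ring. So the degree
of $b$ is the same whether it is computed in $A$ or in $B$.
\end{proof}

\section{Overconvergent Witt vectors}

Let $A$ be a ring with $pA=0$. We write $\alpha=(a_0,a_1,\ldots)$ and
$\beta=(b_0,b_1,\ldots)$ for elements of $W(A)$, and $\w:W(A)\to A$ for
the homomorphism $\alpha\mapsto a_0$. A ring homomorphism acts on Witt
vectors componentwise, and we denote the induced map by the same letter.
We use the following rules \cite[Chapter IX, \S 1]{Bou}.

\begin{enumerate}
\item[(W1)] Two Witt vectors are congruent modulo the ideal $V^mW(A)$ if
and only if their first $m$ components agree. In the topology defined by
these ideals $W(A)$ is complete and separated, and
$\alpha=\sum_i V^i[a_i]$.
\item[(W2)] The component of index $m$ of $\alpha\pm\beta$ is a polynomial
with integer coefficients in the $a_i,b_i$ with $i\leq m$. It is
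homogeneous of weight $p^m$ when $a_i$ and $b_i$ have weight $p^i$.
\item[(W3)] $V^i[a]\cdot V^j[b]=V^{i+j}[a^{p^j}b^{p^i}]$. In particular
$V^iW(A)\cdot V^jW(A)\subset V^{i+j}W(A)$.
\end{enumerate}

\begin{df}
Given a pseudovaluation $\nu$ on $A$ and a real number $\eps>0$, the Gauss
norm of $\alpha$ is
\begin{displaymath}
   \gamma_\eps(\alpha)=\inf_{i\geq 0}\,\{i+\eps p^{-i}\nu(a_i)\}.
\end{displaymath}
We call $\alpha$ overconvergent, and write $\alpha\in\Wd(A)$, if
$\gamma_\eps(\alpha)>-\infty$ for some $\eps$.
\end{df}

\begin{prop}\label{gauss}
Let $c,c'$ be real numbers.
\begin{enumerate}
\item[(a)] The Witt vectors with $\gamma_\eps\geq c$ form a closed additive
subgroup of $W(A)$.
\item[(b)] If $\gamma_\eps(\alpha)\geq c$ and $\gamma_\eps(\beta)\geq c'$,
then $\gamma_\eps(\alpha\beta)\geq c+c'$.
\item[(c)] If $\alpha\in\Wd(A)\cap V^kW(A)$ with $k\geq 0$, and if $c<k$,
then $\gamma_\eps(\alpha)\geq c$ for all sufficiently small $\eps$.
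\end{enumerate}
In particular $\Wd(A)$ is a subring of $W(A)$. It contains $[a]$ for every
$a\in A$.
\end{prop}

\begin{proof}
(a) The set is closed, being defined by a condition on each component. If
it contains $\alpha$ and $\beta$, then $\eps\nu(a_i)$ and $\eps\nu(b_i)$
are at least $p^i(c-m)$ for $i\leq m$. By (W2) the component $s_m$ of
$\alpha\pm\beta$ satisfies $\eps\nu(s_m)\geq p^m(c-m)$, as required.

(b) By (W1) and (W3) we have
$\alpha\beta=\sum_{i,j}V^{i+j}[a_i^{p^j}b_j^{p^i}]$. The term of index
$(i,j)$ has Gauss norm at least
\begin{displaymath}
   i+j+\eps p^{-i}\nu(a_i)+\eps p^{-j}\nu(b_j)\geq c+c'.
\end{displaymath}
Now apply (a).

(c) Suppose that $\gamma_\delta(\alpha)>-\infty$, and let
$0<\theta\leq 1$. We have
\begin{displaymath}
   i+\theta\delta p^{-i}\nu(a_i)
   =(1-\theta)i+\theta\bigl(i+\delta p^{-i}\nu(a_i)\bigr).
\end{displaymath}
Since $a_i=0$ for $i<k$, this gives
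\begin{equation}\label{shrink}
   \gamma_{\theta\delta}(\alpha)\geq(1-\theta)k
   +\theta\gamma_\delta(\alpha).
\end{equation}
The right hand side exceeds $c$ when $\theta$ is small.
\end{proof}

A finitely generated $K$-algebra is understood to carry a degree
pseudovaluation. In the situation of (\ref{funct}) we have
$\gamma_{\eps/c}(\phi(\alpha))\geq\gamma_\eps(\alpha)$. Hence $\phi$ maps
$\Wd(A)$ into $\Wd(B)$. Taking for $\phi$ the identity, we see that
$\Wd(A)$ is independent of the generators and their weights.

\begin{prop}\label{intersect}
If $A\subset B$ are finitely generated $K$-algebras, then
\begin{displaymath}
   W(A)\cap\Wd(B)=\Wd(A).
\end{displaymath}
\end{prop}

\begin{proof}
For the pseudovaluations of Proposition \ref{subalg}, the Gauss norms of
$W(B)$ restrict to those of $W(A)$.
\end{proof}

In the next two propositions $A$ is any ring with $pA=0$ and with a
pseudovaluation.

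\begin{prop}\label{units}
If $\alpha\in\Wd(A)$ and $a_0$ is a unit in $A$, then $\alpha$ is a unit
in $\Wd(A)$.
\end{prop}

\begin{proof}
The element $\beta=1-[a_0^{-1}]\alpha$ lies in $\Wd(A)\cap VW(A)$. By
Proposition \ref{gauss}(c) we have $\gamma_\eps(\beta)\geq 0$ for some
$\eps$. The series $\sum_{i\geq 0}\beta^i$ converges by (W3) to an inverse
of $[a_0^{-1}]\alpha$. Its sum has $\gamma_\eps\geq 0$ by Proposition
\ref{gauss}(a) and (b).
\end{proof}

\begin{prop}\label{hensel}
Let $h\in\Wd(A)[T]$, and let $\bar h\in A[T]$ be its image under $\w$.
Suppose that $a\in A$ is a root of $\bar h$ and that $\bar h'(a)$ is a
unit. Then $h$ has exactly one root $\alpha\in W(A)$ with $\w(\alpha)=a$,
and this root is overconvergent.
\end{prop}

\begin{proof}
By Proposition \ref{units} we may write
\begin{displaymath}
   h'([a])^{-1}h([a]+T)=T-g(T),\qquad g(T)=c_0+\sum_{i\geq 2}c_iT^i,
\end{displaymath}
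with all $c_i\in\Wd(A)$ and with $c_0\in VW(A)$. The roots in question
correspond to the fixed points of $g$ on $VW(A)$. For $\xi,\eta\in VW(A)$
we have
\begin{displaymath}
   g(\xi)\in VW(A),\qquad g(\xi)-g(\eta)\in(\xi-\eta)VW(A).
\end{displaymath}
By (W3), $g$ is a contraction of $VW(A)$. It therefore has a unique fixed
point there, the limit of $0,g(0),g(g(0)),\ldots$.

By Proposition \ref{gauss}(c) there is an $\eps$ with
$\gamma_\eps(c_0)\geq 1/2$ and $\gamma_\eps(c_i)\geq-1/2$ for $i\geq 2$.
Then $g$ maps the closed set $\{\xi\mid\gamma_\eps(\xi)\geq 1/2\}$ into
itself. This set contains $0$, hence also the fixed point.
\end{proof}

We turn to finite \'etale extensions. Let $f\in A[T]$ be monic of degree
$n\geq 1$, let $B=A[T]/(f)$, and let $t$ be the class of $T$. Recall that
$B$ is \'etale over $A$ if and only if $f'(t)$ is a unit in $B$.

The \emph{splitting algebra} $S$ of $f$ is the quotient of
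$A[T_1,\ldots,T_n]$ by the coefficients of the polynomial
$f(T)-\prod_j(T-T_j)$ in $T$. It is the universal $A$-algebra with a
factorization
\begin{displaymath}
   f(T)=(T-t_1)\cdots(T-t_n).
\end{displaymath}
The symmetric group $\Sym_n$ acts on the $A$-algebra $S$ by
$\pi(t_j)=t_{\pi(j)}$. The $A$-algebra homomorphisms $\sigma_j:B\to S$
with $\sigma_j(t)=t_j$ satisfy $\pi\sigma_j=\sigma_{\pi(j)}$.

We use Lagrange interpolation in the following form. If $x_1,\ldots,x_n$
are elements of a ring $R$ such that $x_j-x_i$ is a unit for $i\neq j$,
then there is exactly one polynomial of degree $<n$ over $R$ with
prescribed values at the $x_j$. Indeed, the Vandermonde determinant is a
unit.

\begin{lemma}\label{split}
Suppose that $f'(t)$ is a unit in $B$. Then $t_j-t_i$ is a unit in $S$ for
$i\neq j$, the map $\sigma_1$ is injective, and $S^{\Sym_n}=A$.
\end{lemma}

\begin{proof}
The first assertion follows from
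$\prod_{i\neq j}(t_j-t_i)=\sigma_j(f'(t))$. We prove the others by
induction on $n$. For $n=1$ we have $S=B=A$.

For $n>1$ write $f=(T-t)g$ in $B[T]$. By the universal property,
$\sigma_1$ makes $S$ the splitting algebra of $g$ over $B$, with roots
$t_2,\ldots,t_n$. The polynomial $f'$ is a unit modulo $f$, hence modulo
$g$, and $f'\equiv(T-t)g'$ modulo $g$. So the induction hypothesis applies
to $g$. It shows that the composite $B\subset B[T]/(g)\to S$, which is
$\sigma_1$, is injective. It also shows that each $s\in S^{\Sym_n}$ lies
in $\sigma_1(B)$, so that $s=h(t_1)$ with $h\in A[T]$ of degree $<n$. By
invariance $h(t_j)=s$ for all $j$. By the uniqueness of interpolation $h$
is the constant polynomial $s$, and therefore $s\in A$.
\end{proof}

\begin{prop}\label{basis}
Suppose that $A$ is a finitely generated $K$-algebra and that $B=A[T]/(f)$
is \'etale over $A$. For each $\eta\in\Wd(B)$ there is exactly one
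polynomial $P\in\Wd(A)[X]$ of degree $<n$ with $P([t])=\eta$, namely
\begin{equation}\label{lagrange}
   P=\sum_{j=1}^{n}\sigma_j(\eta)L_j,\qquad
   L_j=\prod_{i\neq j}\frac{X-[t_i]}{[t_j]-[t_i]}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Sym_n$ acts on $W(S)$ componentwise, Lemma \ref{split} and
Proposition \ref{intersect} give
\begin{equation}\label{invariants}
   \Wd(S)^{\Sym_n}=W(A)\cap\Wd(S)=\Wd(A).
\end{equation}
By Lemma \ref{split} and Proposition \ref{units}, the elements
$[t_j]-[t_i]$ with $i\neq j$ are units in $\Wd(S)$. Hence (\ref{lagrange})
defines the unique polynomial $P\in\Wd(S)[X]$ of degree $<n$ such that
\begin{equation}\label{system}
   P([t_j])=\sigma_j(\eta),\qquad j=1,\ldots,n.
\end{equation}
Applying $\pi\in\Sym_n$ to these equations gives
$(\pi P)([t_{\pi(j)}])=\sigma_{\pi(j)}(\eta)$ for all $j$. By uniqueness
$\pi P=P$. So $P\in\Wd(A)[X]$ by (\ref{invariants}). The equation for
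$j=1$ now reads $\sigma_1(P([t]))=\sigma_1(\eta)$, and since $\sigma_1$ is
injective we get $P([t])=\eta$.

Conversely, let $Q\in\Wd(A)[X]$ have degree $<n$ and satisfy
$Q([t])=\eta$. Applying the $\sigma_j$ shows that $Q$ solves
(\ref{system}). Hence $Q=P$.
\end{proof}

\begin{cor}\label{main}
Under the assumptions of Proposition \ref{basis}, $\Wd(B)$ is a finite
\'etale $\Wd(A)$-algebra, and as a module it is free on
$1,[t],\ldots,[t]^{n-1}$. More precisely, $X\mapsto[t]$ defines an
isomorphism
\begin{displaymath}
   \Wd(A)[X]/(\tilde f)\cong\Wd(B),\qquad
   \tilde f=\prod_{j=1}^{n}(X-[t_j]).
\end{displaymath}
\end{cor}

\begin{proof}
The assertion about the basis is Proposition \ref{basis}. The coefficients
of $\tilde f$ lie in $\Wd(A)$ by (\ref{invariants}), and
$\tilde f([t])=0$ because its image under $\sigma_1$ vanishes. So the map
is defined. It is bijective, since it takes the basis
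$1,X,\ldots,X^{n-1}$ to a basis. Finally $\w$ takes $\tilde f$ to $f$,
hence $\tilde f'([t])$ to the unit $f'(t)$. By Proposition \ref{units}
the element $\tilde f'([t])$ is a unit in $\Wd(B)$, so the extension is
\'etale.
\end{proof}

\textbf{Remark:} The same proof applies to any ring $A$ with $pA=0$ and a
pseudovaluation $\nu$, and it gives the estimate of
\cite[Proposition 2.42]{DLZ}. Let $f=T^n+c_1T^{n-1}+\cdots+c_n$ with
$f'(t)$ a unit, and choose $d>0$ such that $\nu(c_i)\geq-id$ for all $i$.

Extend $\nu$ to $A[T]$ by $\nu(\sum a_iT^i)=\min_i\{\nu(a_i)-id\}$.
Replacing $aT^k$ by $-\sum_i ac_iT^{k-i}$ for $k\geq n$ does not decrease
$\nu$. Hence the same formula, applied to remainders modulo $f$, defines a
pseudovaluation on $B$. It extends $\nu$ and satisfies $\nu(t)\geq-d$. The
coefficients $c_i'=t^i+c_1t^{i-1}+\cdots+c_i$ of $f/(T-t)$ again satisfy
$\nu(c_i')\geq-id$. We may therefore adjoin the roots one after another.
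We obtain a pseudovaluation on $S$ which extends $\nu$, satisfies
$\nu(t_j)\geq-d$ for all $j$, and is given by
\begin{displaymath}
   \nu\Bigl(\sum_{0\leq k_j\leq n-j}a_k\,t_1^{k_1}\cdots t_n^{k_n}\Bigr)
   =\min_k\{\nu(a_k)-(k_1+\cdots+k_n)d\}.
\end{displaymath}
It follows that $W(A)\cap\Wd(S)=\Wd(A)$, and that the inclusion
$A\subset B$, the maps $\sigma_j$ and the permutations do not decrease the
Gauss norms. These facts replace every use of finite generation in
Proposition \ref{basis} and Corollary \ref{main}.

Now choose $\delta>0$ and $G>0$ such that
$\gamma_\delta(\lambda)\geq-\delta G$ for the finitely many coefficients
$\lambda$ of $L_1,\ldots,L_n$. By (\ref{shrink}) with $k=0$ we have
$\gamma_\eps(\lambda)\geq-\eps G$ for $0<\eps\leq\delta$. Write
$\eta=\sum_{i<n}\xi_i[t]^i$ with $\xi_i\in\Wd(A)$. For these $\eps$ and
every real $C$, formula (\ref{lagrange}) and Proposition \ref{gauss} show
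that
\begin{displaymath}
   \gamma_\eps(\eta)\geq-C\quad\Longrightarrow\quad
   \gamma_\eps(\xi_i)\geq-C-\eps G\quad\text{for all } i.
\end{displaymath}

\end{document}
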